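\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PKPZ}{\mathbb P_{\mathrm{KPZ}}^{u,v}}
\newcommand{\ZKPZ}{\mathcal Z_{\mathrm{KPZ}}^{u,v}}

\title[Stationary measures of the open KPZ equation via real zeros]
{Stationary measures of the open KPZ equation: A proof via real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the stationary height profile of the weakly
asymmetric open ASEP converges to the first marginal of a reweighted pair of
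Brownian motions, for every interval length and all real boundary parameters.
By the known convergence of the dynamics, this identifies the stationary measure
of the open KPZ equation. The proof rests on the fact that the polynomials in
Bryc's two-layer formula have only negative zeros, which follows from a discrete
Rolle argument. The mean value theorem then reduces their asymptotics to two
explicit values, with a relative error that is uniform over all configurations.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Preface}

The open KPZ equation is the growth model of Kardar, Parisi and Zhang \cite{KPZ}
on an interval, with prescribed slopes $u$ and $-v$ at the two ends. Barraquand
and Le Doussal \cite{BLD22} predicted that, for all $u,v\in\R$, its stationary
measure is a marginal of two Brownian motions reweighted by an exponential
functional. Dunlap, Gu and Rosati \cite{DGR} proved this using regularity
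structures. Schmid and Yang \cite{SY} then found a much shorter proof through the
open asymmetric simple exclusion process (ASEP).

The stationary law of the open ASEP has an exact two-layer formula, due to Bryc
\cite{Bryc}, which contains a polynomial factor $W$. The difficulty is to
estimate $W(q^{u+v})$ as the asymmetry parameter $q$ tends to $1$. In \cite{SY}
this is done by writing $W$ as the generating function of an inhomogeneous
birth--death chain and proving concentration in every $L^p$ for a transform of
that chain.

This note replaces that analysis by two calculus arguments. The zeros of $W$ are
negative, so $\log W(e^t)$ is nearly linear in $t$ on short intervals. The values
$W(1)$ and $W(q^{-1})$ are explicit, and they determine the line. We also include
a short proof of Bryc's formula, so the scaling limit of the stationary law is
derived from the jump rates using only Donsker's theorem and Doob's inequality.
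To pass from there to the KPZ equation, we quote the same two results as
\cite{SY}.

\subsection{The open KPZ equation and its stationary measure}

Fix $L>0$ and $u,v\in\R$, and let $\xi$ be a space-time white noise. The open KPZ
equation on $[0,L]$ reads
\begin{equation}\label{eq:KPZ}
\partial_t h=\tfrac12\partial_{xx}h+\tfrac12(\partial_x h)^2+\xi,\qquad
\partial_x h(t,0)=u,\qquad \partial_x h(t,L)=-v .
\end{equation}

\begin{definition}
The solution of \eqref{eq:KPZ} started from $h_0\in C([0,L],\R)$ is $h=\log Z$,
where $Z$ is the mild It\^o solution of
\[
\partial_t Z=\tfrac12\partial_{xx}Z+Z\xi,\qquad
\partial_x Z(t,0)=(u-\tfrac12)Z(t,0),\qquad
\partial_x Z(t,L)=-(v-\tfrac12)Z(t,L),
\]
with $Z(0,\cdot)=e^{h_0}$; see \cite{CS,P19} for existence, uniqueness and
positivity. The law of a random $h_0$ with $h_0(0)=0$, independent of $\xi$, is a
\emph{stationary measure} if $h(t,\cdot)-h(t,0)$ has this law for every $t\ge0$.
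\end{definition}

For a bounded measurable function $g$ on $[0,L]$, set
\begin{equation}\label{eq:Lambda}
\Lambda(g)=e^{-vg(L)}\Big(\int_0^L e^{-g(x)}\,dx\Big)^{-u-v}.
\end{equation}
With $\kappa=|v|+|u+v|$, we have
\begin{equation}\label{eq:Lambdabound}
0<\Lambda(g)\le L^{-u-v}e^{\kappa\|g\|_\infty}.
\end{equation}

\begin{definition}
Let $B_1,B_2$ be independent standard Brownian motions on $[0,L]$, and let
$\ZKPZ=\E[\Lambda(B_1-B_2)]$, which lies in $(0,\infty)$ by
\eqref{eq:Lambdabound}. We denote by $\PKPZ$ the probability measure with density
$\Lambda(B_1-B_2)/\ZKPZ$ with respect to the law of $(B_1,B_2)$.
\end{definition}

\begin{theorem}[\cite{DGR}; Theorem 1.3 in \cite{SY}]\label{thm:KPZ}
Let $L>0$ and $u,v\in\R$. The law of $B_1$ under $\PKPZ$ is a stationary measure
for \eqref{eq:KPZ}. It is the only one, and it is ergodic.
\end{theorem}

\subsection{The open ASEP}

Let $N\ge1$, $q\in(0,1)$ and $a,b>0$. The open ASEP is the following Markov chain
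on configurations $\tau\in\{0,1\}^N$. On each bond, $10$ becomes $01$ at rate $1$
and $01$ becomes $10$ at rate $q$. Site $1$ is filled at rate $\alpha$ and emptied
at rate $\gamma$, and site $N$ is emptied at rate $\beta$ and filled at rate
$\delta$. We take
\begin{equation}\label{eq:rates}
\alpha=\frac1{1+a},\qquad \gamma=\frac{qa}{1+a},\qquad
\beta=\frac1{1+b},\qquad \delta=\frac{qb}{1+b},
\end{equation}
so that Liggett's condition $\gamma=q(1-\alpha)$, $\delta=q(1-\beta)$ holds. The
chain is irreducible, and we write $\mu$ for its stationary law. The weakly
asymmetric scaling is
\begin{equation}\label{eq:scaling}
N=\lfloor nL\rfloor,\qquad q=e^{-2/\sqrt n},\qquad a=q^u,\qquad b=q^v,
\qquad n\to\infty,
\end{equation}
and the rescaled height profile of $\tau$ is
\[
h_n^\tau(x)=\frac1{\sqrt n}\sum_{i=1}^{\lfloor nx\rfloor}(2\tau_i-1),
\qquad x\in[0,L].
\]

\begin{theorem}[Theorem 1.4 in \cite{SY}]\label{thm:ASEP}
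Let $L>0$ and $u,v\in\R$, and let $\tau$ have law $\mu$ with parameters
\eqref{eq:scaling}. Then $h_n^\tau$ converges weakly, in $D([0,L],\R)$ with the
$J_1$ topology, to the law of $B_1$ under $\PKPZ$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:KPZ} assuming Theorem \ref{thm:ASEP}]
We use two known facts, valid for all $u,v\in\R$. Neither gives any formula for the
stationary measure.
\begin{enumerate}
\item[(A)] Let $\tau\sim\mu$ under \eqref{eq:scaling}, and let $\tilde h_n^\tau$
interpolate linearly the values $h_n^\tau(i/n)$ placed at the points $iL/N$,
$0\le i\le N$. Every subsequential weak limit of $\tilde h_n^\tau$ in
$C([0,L],\R)$ is a stationary measure for \eqref{eq:KPZ}. This is
\cite[Theorem 1.2(1)]{CK} for $L=1$ and
\cite[Proposition 2.13 and Theorem 2.14]{Him} for general $L$. It comes from the
convergence of the dynamics proved in \cite{CS,P19}.
\item[(B)] Equation \eqref{eq:KPZ} has a unique stationary measure, and this measure
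is ergodic \cite{P22,KM}. These papers are written for $L=1$. As noted in
\cite[Section 1.3]{SY}, the results of \cite{P22} carry over to every $L$.
\end{enumerate}
We have $\|\tilde h_n^\tau-h_n^\tau\|_\infty\le n^{-1/2}$, and the limit in
Theorem \ref{thm:ASEP} has continuous paths. Hence $\tilde h_n^\tau$ converges to
the same limit in $C([0,L],\R)$. Now (A) gives stationarity, and (B) gives
uniqueness and ergodicity.
\end{proof}

\subsection{Related works}

Corwin and Knizel \cite{CK} constructed stationary measures for \eqref{eq:KPZ} and
computed their Laplace transforms in the fan region $u+v\ge0$. The Brownian
description was extracted from these transforms in \cite{BLD22,BKWW,BK}. For
$u+v>0$, it was also derived in \cite{BLD23,Him} from the Enaud--Derrida
representation \cite{ED} of the matrix product ansatz \cite{DEHP}. The series used
there diverge when $u+v\le0$. For general parameters, Barraquand, Corwin and Yang
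\cite{BCY} obtained the formula conditionally on a scaling limit of the log-gamma
polymer, and unconditional proofs were given in \cite{DGR,SY}. Himwich and Wang
\cite{HW} treat the finite-dimensional distributions for $u+v<0$ through Laplace
transforms.

The closest work is \cite{SY}, together with its companion \cite{SYshock}. We
follow its overall plan: start from Bryc's formula, estimate $W$ uniformly, and
apply Donsker's theorem. Our formula for $W(q^{-1})$ is equivalent to the first
moment computed in \cite[Lemma 3.2]{SY}, and Proposition \ref{prop:estimate} is a
quantitative form of \cite[Lemma 3.9]{SY}. No result of \cite{SY,SYshock} enters
our arguments. Bryc \cite{Bryc} observed that his formula follows from
\cite{ED,BLD23} when $ab<1$. We reach the remaining parameters by continuation,
as is done for polymers in \cite{BCY}.

Up to normalization, Bryc's polynomials are the $q$-hit polynomials of Garsia and
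Remmel \cite{GR}; see \cite[Section 4]{NT} for these in the form used here. That
such polynomials have only real zeros is known in rook theory. See \cite{HOW} for
zeros of hit polynomials, \cite{SV} for the $q$-Eulerian case, and
\cite[Theorem 4.5]{LZ} for a recent statement. We include a direct proof. The use
of real zeros to control a generating function is classical; see \cite{Har}. To our
knowledge, its application to Bryc's polynomials is new.

\subsection{Strategy for the proof}

Bryc's formula expresses $\mu$ as a marginal of two layers whose difference is a
lattice path $\omega$. The weight of $\omega$ involves a polynomial $W_\omega$
evaluated at $q^{\lambda}$, where $\lambda=u+v$. Because $W_\omega$ has negative
zeros, the slope of $t\mapsto\log W_\omega(e^t)$ changes by a factor of at most
$e^{d}$ over an interval of length $d$. Since $W_\omega(1)=1$, this gives
\[
W_\omega(q^\lambda)\approx W_\omega(q^{-1})^{-\lambda}
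\]
for $q$ close to $1$, whatever the sign of $\lambda$. The value $W_\omega(q^{-1})$
is a multiple of $\sum_jq^{\omega_j}$, which is a Riemann sum for the integral in
\eqref{eq:Lambda}.

\subsection{Outline of the paper}

Section \ref{sec:twolayer} defines $W_\omega$, locates its zeros and proves the
two-layer formula. Section \ref{sec:estimate} contains the estimate for
$W_\omega(q^\lambda)$, and Section \ref{sec:limit} proves Theorem \ref{thm:ASEP}.

\section{The two-layer formula for the stationary open ASEP}\label{sec:twolayer}

\subsection{Notation}

Fix $N\ge1$ and $q\in(0,1)$. We write $[m]=(1-q^m)/(1-q)$ and
$(z;q)_k=\prod_{i=0}^{k-1}(1-q^iz)$. To two layers $\tau,\eta\in\{0,1\}^N$ we
attach the path $\omega=\omega(\tau,\eta)$ and its shift $c$, given by
\[
\omega_j=\sum_{i=1}^j(\tau_i-\eta_i),\qquad c_j=\omega_j-\min\omega+1,
\qquad 0\le j\le N .
\]
The steps of $\omega$ lie in $\{-1,0,1\}$. Therefore $c_0,\dots,c_N$ take exactly
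the values $1,\dots,r$, where $r=\max_jc_j$.

\subsection{The Bryc polynomial and its zeros}

Write $\prod_{j=0}^N(1-q^{c_j}x)=\sum_{k=0}^{N+1}p_kx^k$. For $|z|<1$, let
\begin{equation}\label{eq:F}
F_\omega(z)=\sum_{m\ge0}z^m\prod_{j=0}^N(1-q^{m+c_j})
=\sum_{k=0}^{N+1}\frac{p_k}{1-q^kz}.
\end{equation}
The last expression extends $F_\omega$ to a rational function, and shows that
\begin{equation}\label{eq:W}
W_\omega(z)=\frac{(z;q)_{N+2}}{(q;q)_{N+1}}\,F_\omega(z)
\end{equation}
is a polynomial. This is the \emph{Bryc polynomial}. Only the term $k=0$ in
\eqref{eq:F} contributes to $W_\omega(1)$, and only the term $k=1$ contributes to
$W_\omega(q^{-1})$. Since $p_0=1$ and $p_1=-\sum_jq^{c_j}$, we get
\begin{equation}\label{eq:values}
W_\omega(1)=1,\qquad
W_\omega(q^{-1})=p_1\,\frac{1-q^{-1}}{1-q^{N+1}}
=\frac1{[N+1]}\sum_{j=0}^Nq^{\omega_j-\min\omega}.
\end{equation}

\begin{lemma}\label{lem:zeros}
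There are $\rho_1,\dots,\rho_{N+1-r}>0$ such that
$W_\omega(z)=\prod_i\frac{z+\rho_i}{1+\rho_i}$.
\end{lemma}

\begin{proof}
Let $\Delta_cf(z)=f(z)-q^cf(qz)$. These operators commute and multiply $z^m$ by
$1-q^{m+c}$, so $F_\omega=\Delta_{c_0}\cdots\Delta_{c_N}(1-z)^{-1}$. Thus
$F_\omega$ is obtained from $f_0=\Delta_1\cdots\Delta_r(1-z)^{-1}$ by applying
$N+1-r$ further operators $\Delta_c$, each with $1\le c\le r$. Every function $f$
in this chain from $f_0$ to $F_\omega$ is real and rational, has its poles in
$[1,\infty)$, and satisfies
\begin{equation}\label{eq:decay}
f(0)>0,\qquad f(z)=O(|z|^{-r-1})\quad\text{as }|z|\to\infty .
\end{equation}
The decay holds because $(1-z)^{-1}=-\sum_{m\ge1}z^{-m}$ near infinity and
$\Delta_cz^{-c}=0$.

We claim that each step of the chain adds a sign change to the sequence
$(f(-q^k))_{k\in\Z}$. Put $y_k=q^{ck}f(-q^k)$. Since $1\le c\le r$,
\eqref{eq:decay} gives $y_k\to0$ as $k\to\pm\infty$. Moreover,
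\[
y_k-y_{k+1}=q^{ck}\,(\Delta_cf)(-q^k).
\]
Suppose that $y_{k_0},\dots,y_{k_s}$ are nonzero and alternate in sign, where
$k_0<\dots<k_s$. The sums of $y_k-y_{k+1}$ over the $s+2$ blocks
$(-\infty,k_0),[k_0,k_1),\dots,[k_s,\infty)$ are
\[
-y_{k_0},\quad y_{k_0}-y_{k_1},\quad\dots,\quad y_{k_{s-1}}-y_{k_s},\quad y_{k_s},
\]
and they alternate in sign. Each block contains a term with the sign of its sum.
Hence $((\Delta_cf)(-q^k))_{k\in\Z}$ changes sign at least $s+1$ times, as claimed.

Since $f_0(0)>0$, we may start with $s=0$. We conclude that $F_\omega$, and
therefore $W_\omega$, has at least $N+1-r$ distinct negative zeros. By \eqref{eq:W}
and \eqref{eq:decay}, the degree of $W_\omega$ is at most $(N+2)-(r+1)=N+1-r$.
Together with $W_\omega(1)=1$, this proves the lemma.
\end{proof}

\subsection{The stationary measure as a marginal}

Define the two-layer weight
\begin{equation}\label{eq:weight}
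w(\omega)=b^{\omega_N}(ab)^{-\min\omega}\,W_\omega(ab)
=a^{c_0-1}b^{c_N-1}\,W_\omega(ab).
\end{equation}
It is a polynomial in $(a,b)$, and it is positive for $a,b>0$ by
Lemma \ref{lem:zeros}.

\begin{proposition}[Bryc \cite{Bryc}]\label{prop:twolayer}
For all $a,b>0$, the stationary law $\mu(\tau)$ is proportional to
$\pi(\tau)=\sum_{\eta\in\{0,1\}^N}w(\omega(\tau,\eta))$.
\end{proposition}

\begin{proof}
We must check that the net flow of $\pi$ into each configuration is zero. After
multiplication by $(1+a)(1+b)$, this flow is a polynomial in $(a,b)$. It therefore
suffices to treat $ab<1$, where we can use the matrices of \cite{ED}.

On sequences $(f(m))_{m\ge0}$ with $f(0)=0$ and $f(m)=O(b^m)$, define
\[
Df(m)=[m]\big(f(m)+f(m+1)\big),\qquad Ef(m)=[m]\big(f(m)+f(m-1)\big),\qquad
\langle f\rangle=\sum_{m\ge1}a^mf(m),
\]
where $Df(0)=Ef(0)=0$. Let $V(m)=b^m[m]$. For $m\ge1$, put $A_m=[m+1]-q[m]$ and
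$A_m'=[m]-q[m-1]$. Expanding the definitions gives
\begin{align*}
(DE-qED)f(m)&=A_m\,Df(m)+A_m'\,Ef(m),\\
(D-qbE)V(m)&=(A_m'+bA_m)\,V(m),\\
\langle(E-qaD)f\rangle&=\textstyle\sum_{m\ge1}(A_m'+aA_m)\,a^mf(m).
\end{align*}
Since $A_m=A_m'=1$, these are the relations of \cite{DEHP} for the rates
\eqref{eq:rates}:
\begin{equation}\label{eq:DEHP}
DE-qED=D+E,\qquad(\beta D-\delta E)V=V,\qquad
\langle(\alpha E-\gamma D)f\rangle=\langle f\rangle .
\end{equation}

Let $\Phi(\tau)=\langle X_1\cdots X_NV\rangle$, where $X_i=D$ if $\tau_i=1$ and
$X_i=E$ otherwise. Write $\Phi_i$ for the same expression with $X_i$ omitted,
multiplied by $2\tau_i-1$. By \eqref{eq:DEHP}, the net flow of $\Phi$ into $\tau$
is $\Phi_1$ at the left boundary, $\Phi_{i+1}-\Phi_i$ across the bond $(i,i+1)$,
and $-\Phi_N$ at the right boundary. These terms sum to zero.

It remains to compare $\Phi$ with $\pi$. We have
$X_if(m)=[m]\sum_{\eta_i\in\{0,1\}}f(m+\tau_i-\eta_i)$ for $m\ge1$. Thus
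$\Phi(\tau)$ is a sum over $\eta$ and over all translates of $\omega(\tau,\eta)$
that stay positive. These translates are $(m+c_j)_{0\le j\le N}$ with $m\ge0$, so
\[
\Phi(\tau)=\sum_\eta\sum_{m\ge0}a^{m+c_0}b^{m+c_N}\prod_{j=0}^N[m+c_j]
=\frac{ab\,(q;q)_{N+1}}{(1-q)^{N+1}(ab;q)_{N+2}}\;\pi(\tau)
\]
by \eqref{eq:F}, \eqref{eq:W} and \eqref{eq:weight}. The prefactor is positive and
does not depend on $\tau$, so the net flow of $\pi$ vanishes as well.
\end{proof}

\section{Bryc polynomials under weak asymmetry}\label{sec:estimate}

The following estimate holds for every path, with no restriction on its size.

\begin{proposition}\label{prop:estimate}
For all $N\ge1$, $q\in(0,1)$, $\lambda\in\R$ and $\omega=\omega(\tau,\eta)$, we have
\[
q^{-\lambda\min\omega}\,W_\omega(q^\lambda)
=e^{\theta}\bigg(\frac1{[N+1]}\sum_{j=0}^Nq^{\omega_j}\bigg)^{-\lambda},
\qquad\text{where }\ |\theta|\le|\lambda|\big(q^{-1-|\lambda|}-1\big)\log(N+1).
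\]
\end{proposition}

\begin{proof}
Let $\varphi(t)=\log W_\omega(e^t)$ and $\varepsilon=-\log q$. By
\eqref{eq:values},
\[
\varphi(0)=0,\qquad \varphi(\varepsilon)\le\log(N+1),\qquad
\theta=\varphi(-\lambda\varepsilon)+\lambda\varphi(\varepsilon).
\]
Lemma \ref{lem:zeros} gives $\varphi'(t)=\sum_i(1+\rho_ie^{-t})^{-1}$. When $t$ is
replaced by $s$, each of these positive terms changes by a factor between
$e^{-|s-t|}$ and $e^{|s-t|}$. Hence
\[
|\varphi'(s)-\varphi'(t)|\le\big(e^{|s-t|}-1\big)\varphi'(t).
\]
By the mean value theorem, $\varphi(\varepsilon)=\varepsilon\varphi'(t)$ and
$\varphi(-\lambda\varepsilon)=-\lambda\varepsilon\varphi'(s)$ for some $t,s$ with
$|t|\le\varepsilon$ and $|s|\le|\lambda|\varepsilon$. Therefore
\[
|\theta|=|\lambda|\,\varepsilon\,|\varphi'(s)-\varphi'(t)|
\le|\lambda|\big(e^{(1+|\lambda|)\varepsilon}-1\big)\varphi(\varepsilon).\qedhere
\]
\end{proof}

\section{The scaling limit of the stationary open ASEP}\label{sec:limit}

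\begin{proof}[Proof of Theorem \ref{thm:ASEP}]
Take the parameters \eqref{eq:scaling} and let $\lambda=u+v$. Implied constants
depend only on $L,u,v$. For two layers $\tau,\eta$, put $g_n=h_n^\tau-h_n^\eta$, so
that $e^{-g_n(x)}=q^{\omega_{\lfloor nx\rfloor}}$.

\medskip\noindent\textbf{Step 1.} We compare the weight $w(\omega)$ with
$\Lambda(g_n)$. Let $S=\sum_{j=0}^Nq^{\omega_j}$. Then
\[
S-q^{\omega_N}\le n\int_0^Le^{-g_n(x)}\,dx\le S .
\]
Since $\omega_{N-k}\le\omega_N+k$, we have $q^{\omega_N}\le S/[N+1]$, and
$[N+1]\sim\sqrt n/2$. So the middle term equals $S(1+O(n^{-1/2}))$. In
Proposition \ref{prop:estimate} we have $\theta=O(n^{-1/2}\log n)$. As
$ab=q^\lambda$ and $b^{\omega_N}=e^{-vg_n(L)}$, it follows that
\begin{equation}\label{eq:compare}
w(\omega)=K_n\,\Lambda(g_n)\,\big(1+O(n^{-1/2}\log n)\big),\qquad
K_n=\big([N+1]/n\big)^{\lambda},
\end{equation}
uniformly in $\tau$ and $\eta$.

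\medskip\noindent\textbf{Step 2.} We pass to the limit. From now on, let $\tau$ and
$\eta$ be independent and uniform on $\{0,1\}^N$, and let $G$ be a bounded
continuous function on $D([0,L],\R)$. Proposition \ref{prop:twolayer} and
\eqref{eq:compare} give
\begin{equation}\label{eq:ratio}
\sum_{\sigma\in\{0,1\}^N}\mu(\sigma)\,G(h_n^\sigma)
=\frac{\E[G(h_n^\tau)\,w(\omega)]}{\E[w(\omega)]}
=\frac{\E[G(h_n^\tau)\,\Lambda(g_n)]}{\E[\Lambda(g_n)]}+o(1).
\end{equation}
By Donsker's theorem, $(h_n^\tau,h_n^\eta)$ converges weakly to a pair $(B_1,B_2)$
of independent standard Brownian motions. The map
$(f_1,f_2)\mapsto G(f_1)\Lambda(f_1-f_2)$ is continuous at every pair of continuous
paths, because $J_1$ convergence to a continuous limit is uniform. Doob's $L^2$
inequality for the submartingale $(e^{\kappa|h_n^\tau(j/n)|})_{0\le j\le N}$ yields
\[
\E\big[e^{2\kappa\|h_n^\tau\|_\infty}\big]
\le4\,\E\big[e^{2\kappa|h_n^\tau(L)|}\big]
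\le8\cosh(2\kappa/\sqrt n)^N\le8e^{2\kappa^2L},
\]
and the same holds for $h_n^\eta$. By \eqref{eq:Lambdabound} and independence,
$\Lambda(g_n)$ is bounded in $L^2$, hence uniformly integrable. Both expectations
on the right of \eqref{eq:ratio} therefore converge, and their ratio tends to
\[
\frac{\E[G(B_1)\,\Lambda(B_1-B_2)]}{\ZKPZ}.
\]
This is the expectation of $G(B_1)$ under $\PKPZ$.
\end{proof}

\end{document}
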